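# Stable two-dimensional solitons above the collapse threshold in spin-orbit-coupled self-attractive Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rashba spin-orbit coupling stabilizes two-dimensional solitons in a binary condensate with cubic attraction. The accepted explanation is that it pushes their norm below the collapse threshold, which equals the Townes norm $N_c\approx5.85$ when the ratio $\gamma$ of cross- to self-attraction is less than $1$. We prove that the same free-space model has stable solitons *above* this threshold, for every $-1<\gamma<1$. They are moving mixed modes, and they are orbitally stable for all times against arbitrary small perturbations, although the energy is unbounded from below at their norm. For $\gamma\ge1/31$, stable solitons exist at every nonzero velocity, and with every norm below $2N_c/(1+\gamma)$. Stable solitons approach the latter value for all $\gamma\ge0$, so at $\gamma=0$ the attainable norm is doubled. With cross-repulsion, it grows without bound as $\gamma\to-1$. The proofs use no numerical input.

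## I. The model

Cubic self-attraction in two dimensions (2D) supports Townes solitons, which are unstable because of the critical collapse. Sakaguchi, Li and Malomed [1] found, numerically and variationally, that spin-orbit (SO) coupling of the Rashba type creates two species of stable free-space solitons in a binary condensate. Semi-vortices are stable at $\gamma<1$, with norms $N<N_c$. Mixed modes (MMs) exist at

$$N<N_m\equiv\frac{2N_c}{1+\gamma},\tag{1}$$

but quiescent MMs were found to be unstable at $\gamma<1$, which is just where $N_m$ exceeds $N_c$. Stable moving MMs were also observed in Ref. [1], with norms below the collapse threshold.

Later works added Dresselhaus and Zeeman terms [2], and considered one-dimensional SO coupling [3] and excited and moving semi-vortices [4]. In three dimensions, where the collapse has no threshold, metastable solitons were found numerically [5]. In 2D, the stabilization is attributed to the fall of the norm below the threshold [2,6]. On the rigorous side, Inui [7] recently proved that semi-vortices and ground states exist below the threshold, and that the set of ground states is stable. He obtained MMs only at $\gamma=1$.

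The main result of the present work is that the collapse threshold does not limit the norm of stable solitons in the model of Ref. [1]. As noted there, motion generates a linear mixing of the two components. We show that the mixing locks their populations together, and so blocks the collapse into a single component.

The closest precedent for this mechanism that we know is the numerical study [8] of a different, optical, model with a built-in linear coupling, whose 2D solitons are stable up to a symmetry-breaking point. Reductions to a Townes soliton with an effective mass were used in Refs. [2,9]. The stability criterion applied below is that of Weinstein and of Grillakis, Shatah and Strauss [10].

The Gross-Pitaevskii equations for $\phi=(\phi_+,\phi_-)$ are

$$i\partial_t\phi_\pm=-\tfrac12\nabla^2\phi_\pm-\left(|\phi_\pm|^2+\gamma|\phi_\mp|^2\right)\phi_\pm\pm\lambda(\partial_x\mp i\partial_y)\phi_\mp ,\tag{2}$$

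with $\lambda>0$ and $\gamma>-1$. Put

$$g=\frac{1+\gamma}2,\qquad h=\frac{1-\gamma}2,\qquad n=|\phi_+|^2+|\phi_-|^2,\qquad s=|\phi_+|^2-|\phi_-|^2 .$$

Integrals are taken over the plane, and $\langle f_1,f_2\rangle=\mathrm{Re}\int f_1^*f_2$, with norm $\|\cdot\|$. All function spaces are regarded as real. Equation (2) conserves the norm $N=\int n$, the momentum $P=\langle\phi,-i\partial_y\phi\rangle$, and the energy

$$E=\tfrac12\|\nabla\phi\|^2+2\lambda\langle\phi_+,(\partial_x-i\partial_y)\phi_-\rangle-\tfrac12\int(gn^2+hs^2).\tag{3}$$

It is locally well posed in the Sobolev space $H^1$, and a solution continues as long as its $H^1$ norm is bounded [11,7].

A soliton with velocity $v>0$ is a solution $e^{-i\mu t}\Phi(x,y-vt)$ with $0\ne\Phi\in H^1$. Its profile is a critical point of the action

$$S=E-vP-\mu N .$$

We call it *stable* if, for each $\epsilon_1>0$, all initial data close enough to $\Phi$ in $H^1$ generate global solutions with

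$$\sup_t\ \inf_{\theta,\mathbf r_0}\left\|\phi(t)-e^{i\theta}\Phi(\cdot-\mathbf r_0)\right\|_{H^1}<\epsilon_1 .$$

No symmetry is imposed on the perturbations.

**Theorem.** *Equation (2) has stable moving solitons in the following cases.*

*(a) If $\gamma\ge1/31$, there is one for every norm $0<N<N_m$. There is also one for every velocity $v>0$.*

*(b) If $-1<\gamma<1/31$, there is one for every norm*

$$0<N\le N_*(\gamma)=\frac{8N_c}{\sqrt{1+\gamma}\,\left(\sqrt{1-31\gamma}+\sqrt{25-7\gamma}\right)} .\tag{4}$$

*Here $N_*(\gamma)>N_c$, $N_*(0)=4N_c/3$, and $N_*\to\infty$ as $\gamma\to-1$.*

*(c) For every $\gamma\ge0$ there is $N_1<N_m$ such that all norms $N_1<N<N_m$ occur. In particular, at $\gamma=0$ stable solitons have norms arbitrarily close to $2N_c$.*

Parts (a) and (b) are proved in Section II, and part (c) in Section III.

## II. Broad mixed modes

### A. The Townes soliton

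Let $Q(X,Y)$ be the positive, radial, decreasing solution of $\nabla^2Q=Q-Q^3$. It decays exponentially, and $Q'/Q$ is bounded. We use three known facts.

First [12],

$$m\equiv\|Q\|^2=\|\nabla Q\|^2=\tfrac12\int Q^4=2N_c,\qquad \int|f|^4\le\frac2m\|\nabla f\|^2\|f\|^2 .\tag{5}$$

Equality holds only for multiples of dilated and shifted copies of $Q$. Inserting a Gaussian gives $m<4\pi$.

Second [13], the operator $L_+=1-\nabla^2-3Q^2$ has exactly one negative eigenvalue, with a radial eigenfunction, and its kernel is spanned by $Q_X$ and $Q_Y$. The operator $L_-=1-\nabla^2-Q^2$ is nonnegative, and its kernel is spanned by $Q$.

Third [14], $\pi\int|f|^6\le\|\nabla f\|^2\int|f|^4$ for $f\in H^1$.

For $\gamma\le1$, Eq. (5) shows that $E$ is bounded from below at fixed $N<N_c$. On the other hand, the state $\phi_+=\sqrt{N/m}\,\kappa Q(\kappa\mathbf r)e^{iPy/N}$, $\phi_-=0$ has

$$E=\frac{P^2}{2N}+\frac{\kappa^2N}{2}\left(1-\frac N{N_c}\right).$$

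At $N>N_c$ the energy is therefore unbounded from below, whatever the momentum. This is the sense in which $N_c$ is the collapse threshold.

Two more constants will appear:

$$M=\|\nabla^2Q\|^2,\qquad B=\langle Q_{XXY},L_-^{-1}Q_{XXY}\rangle .$$

Angular averaging, together with $M=\langle\nabla^2Q,Q-Q^3\rangle=-m+3\int Q^2|\nabla Q|^2$, gives

$$\|Q_{XX}\|^2=\frac{3M}8,\qquad\|Q_{XY}\|^2=\frac M8,\qquad\int Q^2Q_X^2=\frac{M+m}6 .\tag{6}$$

We now prove the bounds

$$M<5m,\qquad B\le\frac{3M}{32}-\frac m{16}.\tag{7}$$

For the first, $M=\|Q-Q^3\|^2=\int Q^6-3m$, while $\int Q^6\le2m^2/\pi<8m$.

For the second, direct differentiation shows that

$$Q\,Q_{XXY}=\nabla\cdot(Q\mathbf f),\qquad \mathbf f=\frac14\left(3Q_{XY}-\frac{Q_XQ_Y}Q,\ \ Q_{XX}-\frac{Q_X^2}Q\right).$$

For a real test function $p$ one has $\langle p,L_-p\rangle=\|Q\nabla(p/Q)\|^2$. Hence

$$2\langle p,Q_{XXY}\rangle-\langle p,L_-p\rangle=-2\langle\mathbf f,Q\nabla(p/Q)\rangle-\|Q\nabla(p/Q)\|^2\le\|\mathbf f\|^2 .$$

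The supremum of the left-hand side is $B$, so $B\le\|\mathbf f\|^2$.

Put $\chi=Q''-Q'/r$ and $\psi=Q'^2/Q$. The angular average of $16|\mathbf f|^2$ is

$$\tfrac32\chi^2-\tfrac32\chi\psi+\tfrac12\psi^2+\frac{Q''Q'}r-\frac{\psi Q'}r .$$

Let $T=-\int\psi Q'/r=\int|Q'|^3/(rQ)$. Radial integration by parts gives

$$\int\frac{Q''Q'}r=0,\qquad\int\chi^2=M,\qquad\int\chi\psi=\frac13\int\psi^2+\frac43T .$$

Thus $16\|\mathbf f\|^2=\tfrac32M-T$. Finally, $\int rQ|Q'|=m$, so the Cauchy-Schwarz inequality gives $m^2=(\int Q'^2)^2\le Tm$. This proves Eq. (7).

### B. Construction of the modes

Define

$$R=\lambda+v,\qquad\alpha=\frac vR,\qquad\beta=\frac\lambda R=1-\alpha,\qquad\mu=-\frac{R^2}2-\omega,\quad\omega>0 .$$

In the moving frame, the lower branch of the linear spectrum is

$$\frac{k^2}2-\lambda|\mathbf k|-vk_y=-\frac{R^2}2+\frac\alpha2|\mathbf k-R\mathbf e_y|^2+\frac\beta2(|\mathbf k|-R)^2 ,\tag{8}$$

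so $\omega$ is the distance from $\mu$ to the edge of the spectrum.

In terms of $u=(\phi_+-\phi_-)/\sqrt2$ and $w=(\phi_++\phi_-)/\sqrt2$, the SO terms of Eq. (2) are $\lambda(w_x+iu_y)$ and $-\lambda(u_x+iw_y)$, respectively. We substitute

$$(u,w)=\sqrt{\frac\omega g}\,e^{iRy}\,\Psi(X,Y),\qquad X=\sqrt{\frac{2\omega}\alpha}\,x,\qquad Y=\sqrt{2\omega}\,y,\qquad\varepsilon=\frac{\sqrt{2\omega}}R ,\tag{9}$$

where $\Psi=(U,W)$. From now on, $n=|U|^2+|W|^2$ and $s=2\,\mathrm{Re}(U^*W)$. Then

$$N=\frac{\sqrt\alpha}{2g}\|\Psi\|^2,\qquad S=\frac{\omega\sqrt\alpha}{2g}J,\qquad J=\langle\Psi,A\Psi\rangle-\frac12\int\Big(n^2+\frac hgs^2\Big).\tag{10}$$

With $(\xi,\eta)$ the wave numbers conjugate to $(X,Y)$, the operator $A$ has the symbol

$$A=\begin{pmatrix}D&\dfrac{2i\beta\xi}{\varepsilon\sqrt\alpha}\\[2mm]-\dfrac{2i\beta\xi}{\varepsilon\sqrt\alpha}&D+\dfrac{4\beta(1+\varepsilon\eta)}{\varepsilon^2}\end{pmatrix},\qquad D=1+\frac{\xi^2}\alpha+\eta^2 .$$

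The stationary equation takes the form

$$\Psi=GF(\Psi),\qquad G=A^{-1},\qquad F(\Psi)=\Big(nU+\frac hgsW,\ nW+\frac hgsU\Big).\tag{11}$$

We allow both signs of $\varepsilon$. They are related by $(W,Y)\to(-W,-Y)$. All statements in this section are uniform for $\alpha$ in compact subsets of $(0,1)$.

Although $A$ is singular at $\varepsilon=0$, its inverse is not. By Eq. (8), the smaller eigenvalue of $A$ is at least $1+\xi^2+\alpha\eta^2$. The larger one is at least half the trace, which exceeds

$$\varepsilon^{-2}\left[(\varepsilon\eta+\beta)^2+2\beta-\beta^2\right]\ge\beta\varepsilon^{-2} .$$

Thus $G$ is a matrix polynomial in $(\varepsilon,\xi,\eta)$ divided by the polynomial $\varepsilon^2\det A\ge\beta$. It is smooth through $\varepsilon=0$, and its derivatives in $(\varepsilon,\alpha)$ grow at most polynomially in $(\xi,\eta)$. Moreover,

$$0\le G\le\frac1{1+\xi^2+\alpha\eta^2},\qquad G|_{\varepsilon=0}=\mathrm{diag}\Big(\frac1{1+\xi^2+\eta^2},\,0\Big).\tag{12}$$

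The uniform decay in Eq. (12) makes $G:H^k\to H^{k+1}$ and $G^{1/2}:L^2\to L^2$ norm-continuous in $(\varepsilon,\alpha)$.

We solve Eq. (11) in the subspace of $H^2$ defined by

$$(U,W)(X,Y)=(U,-W)(-X,Y)=(U^*,W^*)(X,-Y),\tag{13}$$

which $G$ and $F$ preserve. The first condition says that $\phi_-(x,y)=-\phi_+(-x,y)$. Up to a sign, this is the mirror symmetry of the MMs of Ref. [1].

At $\varepsilon=0$, Eq. (11) has the solution $(Q,0)$. Its linearization $\mathcal T=1-GF'(\Psi)$ acts there as $(1-\nabla^2)^{-1}L_\pm$ on the real and imaginary parts of $U$, and as the identity on $W$. It is the identity plus a compact operator. Conditions (13) exclude its null vectors $Q_X$, $Q_Y$ and $iQ$, so it is invertible. The implicit-function theorem gives a locally unique solution $\Psi(\varepsilon,\alpha)$, continuous in $H^2$.

Iterating Eq. (11) shows that $\Psi$ is continuous in every $H^k$. The same gain of regularity makes $\mathcal T$ invertible in every $H^k$, $k\ge2$, within class (13). Difference quotients in the parameters then give $\partial\Psi=\mathcal T^{-1}(\partial G)F(\Psi)$. Repeating this step shows that $\Psi$ is a $C^\infty$ function of $(\varepsilon,\alpha)$ in every $H^k$. In particular,

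$$N\to N_0(v)\equiv N_m\sqrt\alpha=N_m\sqrt{\frac v{\lambda+v}}\qquad\text{as }\omega\to0 .\tag{14}$$

### C. Expansion of the action

Let $j(\varepsilon,\alpha)$ be the value of $J$ on the solution. Since $W=0$ at $\varepsilon=0$, the function $V=2W/\varepsilon$ is smooth too. In the variables $z=(U,V)$,

$$J=J_0+\varepsilon J_1+\varepsilon^2J_2-\frac{\varepsilon^4}{32}\int|V|^4,$$

where, with $I(U)=\int\left(|\nabla U|^2+|U|^2-\frac12|U|^4\right)$,

$$J_0=I(U)+\beta\left\|V-U_X/\sqrt\alpha\right\|^2,\qquad J_1=\beta\langle V,-iV_Y\rangle,$$

$$J_2=\frac14\int\Big[|V|^2+\frac{|V_X|^2}\alpha+|V_Y|^2-|U|^2|V|^2-\frac{2h}g(\mathrm{Re}\,U^*V)^2\Big].$$

Hence $j$ is smooth, and by local uniqueness it is even in $\varepsilon$. At $\varepsilon=0$ the solution is $z_0=(Q,Q_X/\sqrt\alpha)$, with $J_0(z_0)=m$. Thus

$$j=m+j_2\varepsilon^2+O(\varepsilon^4).$$

The first correction $z_1$ to the solution obeys $J_0''(z_0)z_1+J_1'(z_0)=0$. Therefore $j_2$ is the sum of $J_2(z_0)$ and the stationary value of

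$$\tfrac12J_0''(z_0)[z_1,z_1]+J_1'(z_0)z_1 .\tag{15}$$

From $L_+Q_X=0$ and $g-h=\gamma$ we get

$$J_2(z_0)=\frac1{4\alpha}\left[\frac\beta\alpha\|Q_{XX}\|^2+\frac{2\gamma}g\int Q^2Q_X^2\right].$$

In expression (15), the real and imaginary parts of $z_1$ decouple, and only the imaginary part has a linear term. Write it as $(p,\ q+p_X/\sqrt\alpha)$. Its contribution is

$$\langle p,L_-p\rangle+\frac{2\beta}\alpha\langle p,Q_{XXY}\rangle+\beta\|q\|^2-\frac{2\beta}{\sqrt\alpha}\langle q,Q_{XY}\rangle ,$$

with stationary value $-\beta^2B/\alpha^2-\beta\|Q_{XY}\|^2/\alpha$. By Eq. (6),

$$\alpha^2j_2=\frac{3\beta M}{32}-\frac{\alpha\beta M}8-\beta^2B+\frac{\gamma\alpha(M+m)}{12g}.\tag{16}$$

The action of the soliton, $d(\mu,v)=S(\Phi)$, is then

$$d=N_0(v)\left[\omega+\frac{2j_2}{mR^2}\,\omega^2\right]+O(\omega^3).\tag{17}$$

The remainder is $\omega^3$ times a smooth function of $(\sqrt\omega,v)$, so its first and second derivatives vanish as $\omega\to0$.

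### D. Analysis of the stability

Consider a continuous family of solitons of class (13), parametrized by $(\mu,v)$ with $\omega>0$. A member $\Phi$ is stable under the following two conditions [10].

1. On the whole of $H^1$, the Hessian $S''(\Phi)$ has exactly one negative direction, and its kernel is spanned by $i\Phi$, $\Phi_x$ and $\Phi_y$.
2. The second derivative $\ddot d$ along some straight line in the $(\mu,v)$ plane is positive.

We recall the argument. The kernel meets class (13) only at zero, so the implicit-function theorem in the unscaled variables makes the family smooth in $(\mu,v)$. Differentiation along the line gives

$$S''\dot\Phi=\dot\mu N'+\dot vP',\qquad S''[\dot\Phi,\dot\Phi]=-\ddot d<0 .$$

Every $z$ with $N'z=P'z=0$ is thus $S''$-orthogonal to the negative direction $\dot\Phi$. By condition 1, such a $z$ has $S''[z,z]>0$ unless it lies in the kernel.

Since $\omega>0$, $S''$ is the sum of a coercive form and a compact one. It follows that, for large $C$ and all $z$ orthogonal in $L^2$ to the kernel,

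$$S''[z,z]+C\left[(N'z)^2+(P'z)^2\right]\ge C^{-1}\|z\|_{H^1}^2 .$$

Indeed, a normalized sequence of counterexamples with $C\to\infty$ would have a weak limit with $N'z=P'z=0$ and $S''[z,z]\le0$. That limit is zero, so the compact part would tend to zero, contradicting the coercivity of the other part.

A state $\phi$ near the orbit of $\Phi$ can be shifted in phase and position so that $\phi-\Phi$ is orthogonal to the kernel. The conserved quantity

$$S(\phi)-S(\Phi)+\frac C2\left[(N(\phi)-N(\Phi))^2+(P(\phi)-P(\Phi))^2\right]$$

is therefore comparable, near the orbit, to the squared $H^1$ distance from it. This gives global existence and stability.

**Condition 1.** For $\varepsilon\ne0$, the map $G^{1/2}:L^2\to H^1$ is an isomorphism. It turns $\frac12J''=A-F'(\Psi)$ into

$$1-G^{1/2}F'(\Psi)G^{1/2}.\tag{18}$$

This self-adjoint operator is the identity plus a compact one, and it is norm-continuous at $\varepsilon=0$. There it is congruent to $L_+\oplus L_-\oplus1$. So it has one negative eigenvalue and a threefold zero eigenvalue, and the rest of its spectrum is positive and separated from zero.

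For small $\varepsilon$, one eigenvalue stays negative and exactly three stay near zero. These three are exactly zero, because $i\Psi$, $\Psi_X$ and $\Psi_Y$ are independent null vectors of $J''$. This proves condition 1, for perturbations of any symmetry.

**Condition 2.** Since $\omega=-\mu-(\lambda+v)^2/2$, a straight line in the $(\mu,v)$ plane has $\ddot\omega=-\dot v^2$. By Eq. (17), as $\omega\to0$,

$$\ddot d\to\frac{4N_0j_2}{mR^2}\dot\omega^2+2\frac{dN_0}{dv}\dot\omega\dot v-N_0\dot v^2 .$$

The choice $\dot v=0$ would give the Vakhitov-Kolokolov criterion. Conservation of momentum permits a better choice, $\dot\omega=1$ and $\dot v=d\ln N_0/dv=\beta/(2R\alpha)$. Then

$$\ddot d\to\frac{4N_0}{mR^2\alpha^2}\,\Lambda,\qquad\Lambda=\alpha^2j_2+\frac{\beta^2m}{16}.\tag{19}$$

Equation (16) and the bound on $B$ in Eq. (7) give

$$\Lambda\ge m\left[\frac{\beta^2}8+\frac{\gamma\alpha}{12g}\right]+M\left[\frac{\gamma\alpha}{12g}-\frac{\alpha\beta}{32}\right].$$

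If the coefficient of $M$ is nonnegative, then $\gamma>0$, and so $\Lambda>0$. Otherwise $M<5m$ gives $\Lambda>m\Pi/32$, where

$$\Pi=(1-\alpha)(4-9\alpha)+\frac{32\gamma\alpha}{1+\gamma}=(2-3\alpha)^2+\frac{31\gamma-1}{1+\gamma}\,\alpha .\tag{20}$$

Thus, *whenever $\Pi\ge0$, the solitons are stable for all sufficiently small $\omega$.*

**The range of norms.** Suppose that $\Pi(\alpha_0)\ge0$. Then $\Lambda>0$ on a closed interval around $\alpha_0$, and for small $\omega$ all solitons with $\alpha$ in this interval are stable. By Eq. (14) and the intermediate-value theorem, one of them has norm exactly $N_m\sqrt{\alpha_0}$.

For $\gamma\ge1/31$, Eq. (20) gives $\Pi\ge0$ at all $0<\alpha<1$. This proves part (a).

For $\gamma<1/31$, put $\rho^2=(1-31\gamma)/(1+\gamma)$, $\rho>0$. Then $\Pi\ge0$ if $2-3\alpha\ge\rho\sqrt\alpha$, that is, if

$$\sqrt\alpha\le\frac4{\rho+\sqrt{\rho^2+24}} .$$

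Multiplication by $N_m$ gives Eq. (4). The square of the denominator in Eq. (4) is at most $2(1+\gamma)(26-38\gamma)<54$, so $N_*>N_c$. This proves part (b).

By Eq. (14), broad solitons of norm $N$ move with a velocity close to

$$v=\frac{\lambda N^2}{N_m^2-N^2}.\tag{21}$$

Moderate velocities thus suffice to pass the threshold. At $\gamma=0$, the stable soliton with $N=4N_c/3\approx7.8$ has $v\approx0.8\lambda$.

Equation (21) can also be compared with Ref. [1]. For $\gamma=2$, $N=3.1$ and $\lambda=1$ it gives $v\approx1.72$, and the MM computed there vanishes at $v\approx1.8$.

## III. Fast, tightly bound mixed modes

At $\gamma=0$, Eqs. (16) and (19) give $\Lambda=-\beta M/32+O(\beta^2)$. The previous argument then fails at high velocities, where $N$ approaches $2N_c$. We now show that narrower solitons, with $\omega$ of order $\lambda v$, are stable in this region for all $\gamma\ge0$.

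Use substitution (9) with $X=\sqrt{2\omega}\,x$ instead, and define

$$\zeta=\frac1a=\frac\omega{2\lambda R},\qquad\delta=\frac{\sqrt{2\omega}}{2R}=\sqrt{\beta\zeta}.$$

Then $S=\omega\tilde J/(2g)$, where

$$\tilde J=\int\Big[|\nabla\Psi|^2+|\Psi|^2-\frac12\Big(n^2+\frac hgs^2\Big)\Big]+a\Big[\|W\|^2-2\delta\langle W,U_X\rangle+2\delta\langle W,-iW_Y\rangle\Big].\tag{22}$$

We keep $\zeta$ in a compact subset of $(0,1/8)$ and let $v\to\infty$, so that $\beta$ and $\delta$ tend to zero.

At $\delta=0$, $(Q,0)$ is a critical point. On $(\mathrm{Re}\,U,\mathrm{Im}\,U,\mathrm{Re}\,W,\mathrm{Im}\,W)$, half of its Hessian is

$$\mathcal L=L_+\oplus L_-\oplus(L_\gamma+a)\oplus(L_-+a),\qquad L_\gamma=L_++\frac{2\gamma}gQ^2 .$$

By Eq. (5) and the Cauchy-Schwarz inequality,

$$3\int Q^2f^2\le6\|\nabla f\|\,\|f\|\le\|\nabla f\|^2+9\|f\|^2 .$$

Hence $L_\gamma\ge L_+\ge-8$. Since $a>8$, the last two blocks of $\mathcal L$ are strictly positive.

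The stationary equation is a polynomial map from $H^2$ to $L^2$, and $\mathcal L$ is invertible on class (13). There is therefore a solution near $(Q,0)$, analytic in $(\delta,a)$. For small $\delta$ its Hessian is a small perturbation of $2\mathcal L$, as a form on $H^1$. Condition 1 follows by the same count of eigenvalues as before.

Let $\tilde j$ be the critical value of $\tilde J$. At fixed $v$,

$$N=\frac1{2g}\partial_\zeta(\zeta\tilde j),\qquad\frac{\partial^2d}{\partial\mu^2}=\frac1{4g\lambda R}\,\partial_\zeta^2(\zeta\tilde j).\tag{23}$$

It remains to show that the last expression is positive. By analyticity, the remainders below keep their order in $\beta$ when differentiated in $\zeta$.

**The case $\gamma>0$.** Half of the gradient of $\tilde J$ at $(Q,0)$ is $(0,-a\delta Q_X)$. Hence

$$\tilde j=m-\beta\langle Q_X,(1+\zeta L_\gamma)^{-1}Q_X\rangle+O(\beta^{3/2}),\tag{24}$$

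$$\partial_\zeta^2(\zeta\tilde j)=2\beta\langle Q_X,L_\gamma(1+\zeta L_\gamma)^{-3}Q_X\rangle+O(\beta^{3/2}).$$

On functions odd in $X$ one has $L_+\ge0$, and so $L_\gamma>0$. Condition 2 therefore holds at large $v$.

**The case $\gamma=0$.** The term just computed vanishes, and we need the next order. The first integral in Eq. (22) now equals $\frac12[I(U+W)+I(U-W)]$. It is exactly stationary, with value $m$, at the pair of shifted Townes solitons $\Psi_0=(U_0,W_0)$ given by

$$U_0\pm W_0=Q(X\pm\delta,Y).$$

Since $a\delta^2=\beta$, half of the gradient of $\tilde J$ at $\Psi_0$ is

$$\mathcal R=a\left(\delta W_{0X},\ W_0-\delta U_{0X}-2i\delta W_{0Y}\right)=\beta\,(Q_{XX},\,-2iQ_{XY})+O(\delta^3).$$

The exact solution is $\Psi_0-\mathcal L^{-1}\mathcal R+O(\delta^3)$, and so

$$\tilde j=\tilde J(\Psi_0)-\langle\mathcal R,\mathcal L^{-1}\mathcal R\rangle+O(\delta^5).$$

With $\hat Q$ the unitary Fourier transform of $Q$,

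$$\tilde J(\Psi_0)=m+a\int|\hat Q|^2\left[\sin^2(\delta\xi)-\delta\xi\sin(2\delta\xi)\right]=m-\frac{\beta m}2+\frac{3M}8\beta^2\zeta+O(\delta^6).$$

The identity $L_+(XQ_X)=-2Q_{XX}$ gives $\langle Q_{XX},L_+^{-1}Q_{XX}\rangle=m/8$. Consequently,

$$\tilde j=m\Big(1-\frac\beta2-\frac{\beta^2}8\Big)+\beta^2\zeta\left[\frac{3M}8-4\langle Q_{XY},(1+\zeta L_-)^{-1}Q_{XY}\rangle\right]+O(\beta^{5/2}),\tag{25}$$

$$\partial_\zeta^2(\zeta\tilde j)=\beta^2\left[\frac{3M}4-8\langle Q_{XY},(1+\zeta L_-)^{-3}Q_{XY}\rangle\right]+O(\beta^{5/2}).\tag{26}$$

The function $Q_{XY}$ belongs to the second angular harmonic, where the centrifugal potential is $4/r^2$. Since $Q$ decreases, $\pi r^2Q^2(r)\le m<4\pi$, that is, $Q^2<4/r^2$. Hence $L_-\ge1$ on this harmonic.

By Eq. (6), the bracket in Eq. (26) is then at least $M\left[\frac34-(1+\zeta)^{-3}\right]$. At $\zeta=1/9$, which lies in the allowed interval, this equals

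$$M\left(\frac34-\frac{729}{1000}\right)>0 .$$

Condition 2 again holds at large $v$.

Thus, for every $\gamma\ge0$, the soliton with $\zeta=1/9$ is stable at all sufficiently large $v$. Its norm is continuous in $v$, and by Eqs. (23)-(25) it equals $N_m-c\beta+o(\beta)$ with $c>0$. These norms fill an interval $(N_1,N_m)$, which proves part (c).

## IV. Conclusions

We have proved that the 2D Rashba-coupled condensate has stable free-space solitons above its collapse threshold for all $-1<\gamma<1$. For purely attractive interactions with $\gamma<1$, the attainable norm rises from $N_c$ to $2N_c/(1+\gamma)$. With cross-repulsion, it grows at least as fast as $(1+\gamma)^{-1/2}$ when $\gamma\to-1$. For $\gamma\ge1$, the theorem gives individually stable moving MMs throughout the range (1). By the transformation to the moving frame given in Ref. [1], all these states are also stable quiescent solitons of Eq. (2) with an added linear mixing of strength $\lambda v$.

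Above the threshold, the solitons are local minima of the energy at fixed norm and momentum. The proof does not estimate how large a perturbation they withstand. For $0\le\gamma<1/31$, it leaves open the norms between $N_*$ and $N_1$. It would also be interesting to decide whether $2N_c/(1+\gamma)$ bounds the norm of every stable soliton at $0\le\gamma<1$.

## References

[1] H. Sakaguchi, B. Li, and B. A. Malomed, Phys. Rev. E **89**, 032920 (2014); arXiv:1403.3819.

[2] H. Sakaguchi, E. Ya. Sherman, and B. A. Malomed, Phys. Rev. E **94**, 032202 (2016); arXiv:1608.04564.

[3] Y. V. Kartashov *et al.*, Phys. Rev. Research **2**, 013036 (2020); arXiv:1912.05880.

[4] H. Deng *et al.*, *Semi-vortex solitons and their excited states in spin-orbit-coupled binary bosonic condensates*, arXiv:2403.01458.

[5] Y.-C. Zhang, Z.-W. Zhou, B. A. Malomed, and H. Pu, Phys. Rev. Lett. **115**, 253902 (2015); arXiv:1509.04087.

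[6] B. A. Malomed, *Creating solitons by means of spin-orbit coupling*, arXiv:1805.12359; *Multidimensional soliton systems*, arXiv:2312.17096.

[7] T. Inui, *Existence of small semi-vortex solutions for the cubic nonlinear Schrödinger system with Rashba type spin-orbit coupling on $\mathbb R^2$*, arXiv:2604.19535.

[8] H. Sakaguchi and B. A. Malomed, New J. Phys. **18**, 105005 (2016); arXiv:1609.07988.

[9] B. Ilan and M. I. Weinstein, Multiscale Model. Simul. **8**, 1055 (2010); arXiv:1002.1986.

[10] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986); M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987); **94**, 308 (1990).

[11] T. Ogawa, Nonlinear Anal. **14**, 765 (1990); N. Okazawa, T. Suzuki, and T. Yokota, Evol. Equ. Control Theory **1**, 337 (2012).

[12] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[13] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

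[14] M. Del Pino and J. Dolbeault, J. Math. Pures Appl. **81**, 847 (2002).
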